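# Sharp Stability Bounds for Ising Models via Nearly Balanced Tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising model is the maximum entropy distribution with given means and pairwise correlations. These moments determine it exactly, but they are never known exactly. This paper determines how precisely they must be known. We construct two Ising models on $n$ spins whose first and second moments agree to within $n^{-cn^2}$, although a three-spin correlation is nearly $+1$ in one and nearly $-1$ in the other. A matching upper bound shows that the map from moments to distributions has Lipschitz constant $n^{\Theta(n^2)}$ in total variation. For interactions of order $d$ the constant is $n^{\Theta(n^d)}$. Thus the polynomial stability that Straszak and Vishnoi (2019) proved under a facet condition fails for Ising models. It holds for ferromagnets and for graphs of treewidth two, and it fails at treewidth three.

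*Keywords:* maximum entropy, Ising model, sufficient statistics, treewidth

## 1 Introduction

The joint distribution of many binary variables has too many cells to be estimated directly. A neuroscientist recording a hundred neurons, for example, can measure firing rates and pairwise correlations but will never see most firing patterns. A common response is to report the distribution of largest entropy that has the measured moments [17, 20]. This distribution is an Ising model, and it is then used to predict quantities that were not measured, such as correlations among triples. The practice presumes that small errors in the moments cause only small errors in the fitted distribution.

We examine that presumption with no restriction on the strength of the interactions. There are two questions.

1. *Stability.* How close must the moments of two Ising models be to force the models to be close in total variation?
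2. *Structure.* For which graphs and interactions is inverse-polynomial precision enough?

Much of the earlier work on fitting from moments is computational. Recovering parameters from moments is hard in general [4, 12], and higher moments can restore tractability [11]. Singh and Vishnoi [18] related the fitting problem to counting. With access to the samples themselves, every Ising model can be learned to error $\varepsilon$ from $O(n^2/\varepsilon^2)$ observations, whatever its temperature [6]. That result does not bound the effect of perturbing the moments.

The closest work is by Straszak and Vishnoi [19] (SV below). They proved that moving the moments by $\delta$ moves the maximum entropy distribution by at most $\sqrt\delta$ times a polynomial in the dimension and $\log(1/\delta)$. Their theorem assumes that the moment polytope is described by inequalities with polynomially bounded integer coefficients. This covers matroids and matchings, but it does not cover general Ising models. SV also proved a lower bound, which concerns the size of the dual solution for a specially built set of integer vectors. Bürgisser et al. [5] extended the upper bound on dual solutions to non-integral polytopes. To our knowledge, it has remained open whether Ising models are polynomially stable.

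Our first contribution answers question 1, up to the constant in the exponent. The required precision is $n^{-\Theta(n^2)}$, so each moment must be known to $\Theta(n^2\log n)$ bits. For interactions of any fixed order $d\ge2$, the answer is $\Theta(n^d\log n)$ bits.

Our second contribution addresses question 2.

1. Ferromagnetic models are polynomially stable on every graph, at every temperature and with arbitrary external fields.
2. Polynomial stability holds on graphs of treewidth at most two. It fails on planar graphs of treewidth three and maximum degree six, although exact inference on these graphs takes linear time.
3. For every fixed treewidth bound $w\ge3$, the required precision is $\Theta(n)$ bits.

These are worst-case results, and the unstable examples use very large couplings. Section 2 shows that large couplings are unavoidable in any such example.

### 1.1 Setting and background

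Let $\Omega=\{-1,1\}^n$ and write $x_S=\prod_{i\in S}x_i$. Fix a family $\mathcal S$ of $N$ nonempty subsets of $\{1,\dots,n\}$ and let $\chi(x)=(x_S)_{S\in\mathcal S}$. A *model* is a distribution
$$P_\theta(x)\propto \exp(\theta\cdot\chi(x)),\qquad \theta\in\mathbb R^N.$$
For *order-$d$ models*, $\mathcal S$ contains all sets of size $1,\dots,d$. For *Ising models on a graph $G$*, it contains the vertices and edges of $G$. An Ising model is *ferromagnetic* if its edge parameters are nonnegative.

The moments of $P$ are $\mu(P)=\mathbb E_P[\chi]$. We compare two distributions through
$$\delta(P,Q)=\|\mu(P)-\mu(Q)\|_\infty,\qquad \mathrm{TV}(P,Q)=\tfrac12\sum_x|P(x)-Q(x)|.$$
Note that $\delta(P,Q)\le 2\,\mathrm{TV}(P,Q)\le2$. Logarithms are natural unless a base is shown.

## 2 The maximum entropy map

The map $\theta\mapsto\mu(P_\theta)$ is a bijection from $\mathbb R^N$ onto the interior of the polytope $\operatorname{conv}\chi(\Omega)$, and $P_\theta$ has the largest entropy among distributions with its moments [20, Chapter 3]. The Jacobian is a positive definite covariance matrix, so the inverse map is smooth. We study the modulus of continuity of $\mu(P)\mapsto P$.

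One bound is standard (see, e.g., [16]). Pinsker's inequality and a direct calculation give
$$4\,\mathrm{TV}(P_\theta,P_\vartheta)^2\le \mathrm{KL}(P_\theta\|P_\vartheta)+\mathrm{KL}(P_\vartheta\|P_\theta)=(\theta-\vartheta)\cdot\big(\mu(P_\theta)-\mu(P_\vartheta)\big).\tag{1}$$
Models with polynomially bounded parameters are therefore polynomially stable. However, (1) says nothing uniform in $\theta$. The issue is whether large parameters only impose harmless hard constraints or can also magnify errors in the moments.

### 2.1 Stability and hidden correlations

A small gadget shows that magnification occurs. We identify a bit $y\in\{0,1\}$ with the spin $2y-1$. Take bits $z_0,\dots,z_L$, and for $k=1,\dots,L$ take bits $a_k,b_k,u_k,v_k$ and a spin $s_k$. Impose
$$z_{k-1}+z_k+a_k=1,\qquad a_k+b_k+u_k=1,\qquad z_k+b_k+v_k=1,\qquad s_1=\dots=s_L.\tag{2}$$
Let $G_L$ contain a triangle on the variables of each of the first three equations. Add the edges $s_ku_k$ and $s_kv_k$, the path $s_1\cdots s_L$, and the edge $s_Lz_L$.

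Adding the first and third equations and subtracting the second gives
$$z_{k-1}=1+u_k-v_k-2z_k.\tag{3}$$
Multiply (3) by the common value $s$ of the $s_k$. The products $su_k$ and $sv_k$ are measured, so the unmeasured correlation of $s$ with $z_{k-1}$ is determined by its correlation with $z_k$. Any error in the latter is doubled at each step.

**Proposition 1. (Instability at treewidth three)**
*The graph $G_L$ is planar, with $6L+1$ vertices, maximum degree at most six and treewidth at most three. For every $\varepsilon\in(0,1)$ there are Ising models $P,Q$ on $G_L$ with*
$$\mathrm{TV}(P,Q)\ge\varepsilon\qquad\text{and}\qquad\delta(P,Q)\le 3\varepsilon\,2^{-L}.$$

With $L=60$, we obtain two nearly disjoint models on 361 spins whose moments differ by less than $3\times10^{-18}$.

The example spends a few spins on each doubling. Reaching $n^{-cn^2}$ requires a gain of $n^{\Omega(1)}$ for every *pair* of spins. It must also work on the complete graph, where every pairwise correlation is measured and the quantity hidden above would be visible.

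## 3 Sharp stability results

This section states the main theorem and then describes the two constructions behind its lower bound. All proofs are in the appendix.

### 3.1 Optimal bounds for general models

**Theorem 1. (Optimal stability bounds)**

*(i) For any family $\mathcal S$ of size $N$, all models $P,Q$ satisfy*
$$\mathrm{TV}(P,Q)\le (N+1)^{(N+3)/2}\,\delta(P,Q).$$

*(ii) Fix $d\ge2$ and $0<c<\tfrac12(16d)^{-d}$. For all sufficiently large $n$ and every $\varepsilon\in(0,1)$, there are order-$d$ models $P,Q$ and a set $S$ of $d+1$ spins such that*
$$\mathbb E_P[x_S]\ge\varepsilon,\qquad \mathbb E_Q[x_S]\le-\varepsilon,\qquad \delta(P,Q)\le\varepsilon\, n^{-cn^d}.$$
*In particular, $\mathrm{TV}(P,Q)\ge\varepsilon$.*

Order-$d$ models have $N\le n^d$, so the two parts match.

**Corollary 1. (The sharp modulus)**
*For fixed $d\ge2$, uniformly in $\varepsilon\in(0,1)$,*
$$\inf\{\delta(P,Q):P,Q\text{ are order-}d\text{ models},\ \mathrm{TV}(P,Q)\ge\varepsilon\}=\varepsilon\, n^{-\Theta(n^d)}.$$

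Three features of this result deserve comment. First, the instability appears in the very next moment. Pairwise correlations known to within $n^{-cn^2}$ can leave a triple correlation essentially undetermined. Second, the lower bound applies to every procedure that sees only the perturbed moments, regardless of its running time, because $P$ and $Q$ can produce the same input. Third, the upper bound is linear in $\delta$. The SV argument, combined with a generic determinant bound on facets, would give a constant of the same type but only the rate $\sqrt\delta$, up to logarithms.

### 3.2 Nearly balanced tensors

The first ingredient is a distribution on rank-one tensors whose mean is extremely close to zero, although its support lies on a hyperplane that misses the origin.

Let $\kappa_m$ be the largest absolute value of an entry of the inverse of an invertible $m\times m$ matrix with entries in $\{0,1\}$. Extending a construction of Håstad [10], Alon and Vũ [1] proved that
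$$\kappa_m=m^{(1/2+o(1))m}.\tag{4}$$

**Proposition 2. (Near balance)**
*Let $m$ be odd, $D=m+1$ and $d\ge1$. There are a set $\mathcal V\subset\{-1,0,1\}^D$ with $|\mathcal V|\le5m+1$, a distribution $\pi$ on $\mathcal V^d$, and a tensor $W\in(\mathbb R^D)^{\otimes d}$ such that*
$$\langle W,\alpha_1\otimes\dots\otimes\alpha_d\rangle=1\ \text{ on the support of }\pi,\qquad \big\|\mathbb E_\pi[\alpha_1\otimes\dots\otimes\alpha_d]\big\|_2\le\kappa_m^{-D^{d-1}}.$$

The proof chains copies of the Alon–Vũ matrix in alternating directions. This device comes from Podolskii's construction of polynomial threshold gates of large weight [15]. The form we need uses only $O(m)$ distinct vectors in each tensor factor, so that we can afford to give each vector its own spins.

### 3.3 Realizing near balance by a model

Near balance alone does not prove instability. Large threshold weights [10, 15] and nearly touching lattice polytopes [7] give distributions with disjoint supports and close moments. Those distributions need not maximize entropy, and replacing them by their entropy maximizers may erase the difference between them. The next result, which is the main new step, produces distributions that are limits of models.

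**Proposition 3. (Realization)**
*Let $d\ge2$ and $\mathcal V\subset\{-1,0,1\}^D$. Let $\pi$ be a distribution on $\mathcal V^d$, and suppose some tensor $W$ satisfies $\langle W,\alpha_1\otimes\dots\otimes\alpha_d\rangle=1$ on its support. Put $\bar X=\mathbb E_\pi[\alpha_1\otimes\dots\otimes\alpha_d]$. On*
$$n_0=d\,(2|\mathcal V|+6D+2)+2^d+2$$
*spins there are distributions $P^\varepsilon$, $\varepsilon\in(-1,1)$, and a set $S$ of $d+1$ spins with the following properties.*

*(i) Each $P^\varepsilon$ is a limit of order-$d$ models.*

*(ii) $\mathbb E_{P^\varepsilon}[x_S]=\varepsilon$.*

*(iii) $\delta(P^\varepsilon,P^{-\varepsilon})\le2|\varepsilon|\,\|\bar X\|_\infty$.*

The construction masks each vector $\alpha_r$ with two random signs and biases the product of all $2d$ signs. Averaging over the signs removes the bias from every moment of order at most $d$, except for multiples of the entries of $\bar X$. The tensor $W$ writes the same product of signs as a polynomial of degree $d$, so the bias can be placed in the exponent of a model.

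## 4 Structured models

We now turn to positive results. They follow the strategy of SV, which is to replace the parameters by smaller ones and then apply a relative entropy bound.

### 4.1 Stability via truncation

Define the energy gap $\Delta_\theta(x)=\max_{y}\theta\cdot\chi(y)-\theta\cdot\chi(x)$. Configurations with a large gap have negligible probability, so the exact size of their gap does not matter.

**Condition T($M$). (Truncation)**
*For every $R\ge1$ there is $\theta'\in\mathbb R^N$ with $\|\theta'\|_1\le MR$ and $\min(\Delta_{\theta'},R)=\min(\Delta_\theta,R)$ on $\Omega$.*

**Proposition 4. (Truncation implies stability)**
*If $\theta$ and $\vartheta$ satisfy Condition T($M$) with $M\ge1$, and $\delta=\delta(P_\theta,P_\vartheta)>0$, then*
$$\mathrm{TV}(P_\theta,P_\vartheta)\le2\sqrt{M\delta\,\big(n+\log(4/\delta)\big)}.\tag{5}$$

The condition concerns only the two models being compared. It can therefore hold for a class of interactions even when the full moment polytope has facets with large coefficients.

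### 4.2 Implications for ferromagnets and sparse graphs

**Theorem 2. (Stability of structured models)**
*Two distinct Ising models on a graph $G$ satisfy (5) in each of the following cases.*

*(i) Both are ferromagnetic, with $M=2N$.*

*(ii) $G$ has treewidth at most two, with $M=N(n+1)$.*

*(iii) $G$ has treewidth at most $w$, with $M=C_w^{\,n}$ for a constant $C_w$.*

Up to the form of the polynomial, part (ii) follows from SV and the description of the cut polytope by Barahona and Mahjoub [2]. We include it because Proposition 1 shows that it cannot be extended to treewidth three. Parts (i) and (iii) use different decompositions of the energy.

To summarize, fix $\varepsilon\in(0,1)$. For a class of models on $n$ spins, let $\delta_*$ be the infimum of $\delta(P,Q)$ over pairs in the class that share the family $\mathcal S$ and have $\mathrm{TV}(P,Q)\ge\varepsilon$. Theorems 1 and 2 and Proposition 1, padded with isolated vertices, give the following.

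| Class | Bits of precision, $\log_2(1/\delta_*)$ |
|---|---|
| Ferromagnetic Ising models on any graph | $O(\log n)$ |
| Ising models of treewidth at most $2$ | $O(\log n)$ |
| Ising models of treewidth at most $w$, for fixed $w\ge3$ | $\Theta(n)$ |
| All Ising models | $\Theta(n^2\log n)$ |
| Order-$d$ models, for fixed $d\ge2$ | $\Theta(n^d\log n)$ |

## 5 Conclusion

The moments of an Ising model determine it with Lipschitz constant $n^{\Theta(n^2)}$. Up to the constant in the exponent, this is as bad as determinant bounds allow for a family with that many parameters. Ferromagnetic interactions or treewidth two restore polynomial stability, while tractable inference alone does not.

Several questions remain. We have not found the best constant in the exponent of Theorem 1. For planar graphs, our results place the required precision between $\Omega(n)$ and $O(n\log n)$ bits. It would also be useful to characterize the minor-closed classes of graphs that are polynomially stable. Such a class must have bounded treewidth, since otherwise it contains every planar graph and hence every $G_L$.

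## A Appendix: proofs

We prove the four propositions first and then the two theorems. Theorem 1 uses Propositions 2 and 3, and Theorem 2 uses Proposition 4. Call a function on $\Omega$ *admissible* if it is a linear combination of $1$ and the coordinates of $\chi$. Both lower bounds use the following lemma.

**Lemma 1.** *Let $H$ and $g$ be admissible, with $g\ge0$ on $\Omega$ and $Z=\{g=0\}$ nonempty. Let $\xi:Z\to\{-1,1\}$ agree on $Z$ with an admissible function. For $|\varepsilon|<1$, the distribution on $Z$ proportional to $e^{H}(1+\varepsilon\xi)$ is a limit of models.*

*Proof.* Let $\tilde\xi$ be the admissible extension and choose $t$ with $\tanh t=\varepsilon$. On $Z$ we have $e^{t\xi}=\cosh(t)(1+\varepsilon\xi)$. The models proportional to $\exp(H+t\tilde\xi-\lambda g)$ converge to the stated distribution as $\lambda\to\infty$. ∎

Moments and total variation are continuous, so strict inequalities for such limits also hold for models with finite parameters.

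### A.1 Proof of Proposition 1

**The graph.** Block $k$ is the hexagon $z_{k-1},a_k,u_k,b_k,v_k,z_k$ with the noncrossing chords $a_kb_k$, $b_kz_k$ and $z_ka_k$. Draw $z_0,\dots,z_L$ from left to right on a line, each block above its edge $z_{k-1}z_k$, and the path $s_1\cdots s_L$ above the blocks. The remaining edges can then be drawn without crossings. Each $z_k$ has degree at most six, and every other vertex has degree at most four.

For a tree decomposition, attach the three bags
$$\{s_k,z_{k-1},z_k,a_k\},\qquad\{s_k,a_k,b_k,u_k\},\qquad\{s_k,z_k,b_k,v_k\}$$
to the central bag $\{s_k,z_k,a_k,b_k\}$. For $k<L$, join this central bag to $\{s_{k+1},z_k,z_{k+1},a_{k+1}\}$ through the bag $\{s_k,s_{k+1},z_k\}$. The width is three.

**The models.** Let $g$ be the sum of the squared residuals of the equations (2), with the last written as $s_k=s_{k+1}$ for $k<L$. This function is admissible on $G_L$. For each value of $(z_{k-1},u_k)$, the three equations of block $k$ have exactly one solution:

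| $z_{k-1}$ | $u_k$ | $a_k$ | $b_k$ | $v_k$ | $z_k$ |
|---|---|---|---|---|---|
| 1 | 1 | 0 | 0 | 1 | 0 |
| 1 | 0 | 0 | 1 | 0 | 0 |
| 0 | 1 | 0 | 0 | 0 | 1 |
| 0 | 0 | 1 | 0 | 1 | 0 |

So $Z=\{g=0\}$ is parametrized freely by $(s,z_0,u_1,\dots,u_L)$. Let $\mathbb E_0$ denote expectation under the uniform law on $Z$, and put $\xi=s(2z_0-1)$. Iterating (3) gives, on $Z$,
$$\xi=-s_1+2\sum_{k=1}^L(-2)^{k-1}s_k(1+u_k-v_k)+2(-2)^Ls_Lz_L.$$
The right side is admissible. By Lemma 1, the law $P^\eta$ with density $1+\eta\xi$ relative to the uniform law on $Z$ is a limit of Ising models for $|\eta|<1$. Also $\mathrm{TV}(P^\eta,P^{-\eta})=|\eta|$.

**The moments.** For a coordinate $f$ of $\chi$, the two moments differ by $2\eta\,\mathbb E_0[\xi f]$. Averaging over $s$ shows that this vanishes unless $f$ contains exactly one of the spins $s_k$. It vanishes for $f=s_k$ because $z_0$ is uniform. It vanishes for the edges $s_ku_k$ and $s_kv_k$ because, by the table, each of $u_k$ and $v_k$ is uniform given $(z_0,u_1,\dots,u_{k-1})$.

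Only the edge $s_Lz_L$ remains. The table gives $z_k=(1-z_{k-1})u_k$, so $\mathbb E_0[z_k\mid z_0]=\tfrac12(1-\mathbb E_0[z_{k-1}\mid z_0])$. Hence
$$\mathbb E_0[(2z_0-1)(2z_L-1)]=\mathbb E_0[z_L\mid z_0=1]-\mathbb E_0[z_L\mid z_0=0]=(-1/2)^L.$$
Thus $\delta(P^\eta,P^{-\eta})=2|\eta|2^{-L}$. Choose $\varepsilon<\eta<\min(1,3\varepsilon/2)$ and approximate $P^{\pm\eta}$ by models. ∎

### A.2 Proof of Proposition 2

**The vectors.** Write $\kappa=\kappa_m$ and let $e_0,\dots,e_m$ be the standard basis of $\mathbb R^D$. Take a matrix attaining $\kappa$, and regard its rows as vectors in the span of $e_1,\dots,e_m$. Each row of the inverse expresses a standard basis vector in terms of these rows. After permuting rows and columns and changing the signs of some rows, we obtain a basis $y_1,\dots,y_m$ of that span, with entries in $\{-1,0,1\}$, such that
$$e_1=\kappa y_1+\sum_{i\ge2}c_iy_i,\qquad c_i\ge0.\tag{6}$$
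Let $\mathcal Y=\{y_1-e_0,y_2,\dots,y_m\}$, and let $\mathcal Y'$ be its image under the exchange of coordinates $0$ and $1$. Define
$$\mathcal V=\mathcal Y\cup\mathcal Y'\cup\{e_a:0\le a\le m\}\cup\{\pm(e_{a+1}-e_a):0\le a<m\}.$$
Then $\mathcal V\subset\{-1,0,1\}^D$ and $|\mathcal V|\le5m+1$.

A *$\mathcal V$-tensor* is a tensor product of elements of $\mathcal V$. For $\mathcal V$-tensors $X,Y$ of the same order and $K>0$, write $X\to_K Y$ if there are a finite set $\mathcal T$ of $\mathcal V$-tensors and a linear functional $\ell$ with
$$\ell>0\text{ on }\mathcal T\cup\{X\},\qquad Y-KX\in\operatorname{cone}(\mathcal T).$$
In that case $\ell(Y)>0$ as well.

**Claim.** For each $r\ge1$ there are tensors $X,Y$ of order $r$, both products of standard basis vectors, with $X\to_KY$ and $Y\to_KX$ for $K=\kappa^{D^{r-1}}$.

For $r=1$, equation (6) gives $e_1-\kappa e_0\in\operatorname{cone}(\mathcal Y)$. The set $\mathcal Y\cup\{e_0\}$ is a basis of $\mathbb R^D$, so some linear functional is positive on it. Thus $e_0\to_\kappa e_1$. Exchanging coordinates $0$ and $1$ gives $e_1\to_\kappa e_0$.

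Now suppose the claim holds for $r$. For $0\le a\le m+1$, set $X_a=X$ if $a$ is even and $X_a=Y$ if $a$ is odd. Since $m$ is odd, $X_{m+1}=X$. For $0\le a\le m$, let $(\mathcal T_a,\ell_a)$ witness $X_a\to_KX_{a+1}$. Define
$$\mathcal T'=\bigcup_{a=0}^m\{e_a\otimes T:T\in\mathcal T_a\}\ \cup\ \{(e_{a+1}-e_a)\otimes X_{a+1}:0\le a<m\}.$$
Define $\ell'$ by $\ell'(e_a\otimes T)=\lambda_a\ell_a(T)$ for all tensors $T$ of order $r$. Here $\lambda_0=1$, and the positive numbers $\lambda_{a+1}$ are chosen successively so that
$$\lambda_{a+1}\ell_{a+1}(X_{a+1})>\lambda_a\ell_a(X_{a+1}).$$
This is possible because $\ell_{a+1}(X_{a+1})>0$. Then $\ell'$ is positive on $\mathcal T'\cup\{e_0\otimes X\}$.

Write $U\succeq U'$ when $U-U'\in\operatorname{cone}(\mathcal T')$. By construction,
$$e_a\otimes X_{a+1}\succeq K\,e_a\otimes X_a\quad(0\le a\le m),\qquad e_{a+1}\otimes X_{a+1}\succeq e_a\otimes X_{a+1}\quad(0\le a<m).$$
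Chaining these relations gives $e_m\otimes X\succeq K^{D}\,e_0\otimes X$. Hence $e_0\otimes X\to_{K^D}e_m\otimes X$. Applying $e_a\mapsto e_{m-a}$ to the first factor sends $\mathcal T'$ to another set of $\mathcal V$-tensors and gives the reverse relation. This proves the claim.

**The distribution.** Take $r=d$, and let $(\mathcal T,\ell)$ witness $X\to_KY$. Then $Y$ is a nonnegative combination of $\mathcal T\cup\{X\}$ with coefficients summing to at least $K$. Since $\|Y\|_2=1$, the polytope $\operatorname{conv}(\mathcal T\cup\{X\})$ contains a point of norm at most $1/K$. It does not contain the origin, because $\ell$ is positive on it.

Let $\bar X\ne0$ be its point of least norm, and write $\bar X$ as a convex combination of $\mathcal T\cup\{X\}$. Choosing a factorization of each tensor turns the coefficients into a distribution $\pi$ on $\mathcal V^d$. By minimality, $\langle\bar X,T\rangle\ge\|\bar X\|_2^2$ for every $T\in\mathcal T\cup\{X\}$. The $\pi$-average of the left side is $\|\bar X\|_2^2$, so equality holds on the support of $\pi$. Take $W=\bar X/\|\bar X\|_2^2$. ∎

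### A.3 Proof of Proposition 3

**The encoding.** A *state* is a triple $(\alpha,\tau,\sigma)\in\mathcal V^d\times\{-1,1\}^d\times\{-1,1\}^d$. It determines the following *registers*, where $1\le r\le d$ and $j$ runs over the $D$ coordinates.

| Register | Value | Number of values |
|---|---|---|
| $\mathsf A_r$ | $(\alpha_r,\tau_r)$ | $2\lvert\mathcal V\rvert$ |
| $\mathsf B_r$ | $\sigma_r$ | $2$ |
| $\mathsf C_{rj}$ | $(\sigma_r,\tau_r\alpha_{rj})\in\{-1,1\}\times\{-1,0,1\}$ | $6$ |
| $\mathsf E$ | $(\tau_1,\dots,\tau_d)$ | $2^d$ |
| $\mathsf F$ | $\tau_1\cdots\tau_d$ | $2$ |

Give each value of each register a spin, equal to $+1$ exactly when the register takes that value. This uses $n_0$ spins and embeds the states injectively in $\Omega$. For a spin $x_i$, write $\beta_i=(1+x_i)/2$. On encoded states, any function of at most $d$ registers is a linear combination of products of at most $d$ of the $\beta_i$. It therefore agrees there with an admissible function.

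Let $g$ be the sum of three kinds of terms:

1. $(\sum_i\beta_i-1)^2$ for each register, where the sum runs over its spins;
2. $\beta_i\beta_{i'}$ for each pair of register values that do not occur together in any state;
3. $\beta_{i_1}\cdots\beta_{i_d}$ for each joint value of $(\mathsf A_1,\dots,\mathsf A_d)$ with $\pi(\alpha)=0$.

Since $d\ge2$, the function $g$ is admissible, and it is nonnegative on $\Omega$.

Suppose $g(x)=0$. The first terms force each register to have exactly one value, so the $\mathsf A_r$ and $\mathsf B_r$ define a state. The second terms force each $\mathsf C_{rj}$ to agree with $\mathsf A_r$ and $\mathsf B_r$. They also force $\mathsf E$ to agree with every $\mathsf A_r$, and $\mathsf F$ to agree with $\mathsf E$. Thus $x$ encodes that state, and the third terms force $\pi(\alpha)>0$. Conversely, $g$ vanishes on every encoded state with $\pi(\alpha)>0$. So $Z=\{g=0\}$ is exactly the set of these encoded states.

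Put $\xi=\prod_{r=1}^d\sigma_r\tau_r$ and define
$$P^\varepsilon(\alpha,\tau,\sigma)=4^{-d}\,\pi(\alpha)\,(1+\varepsilon\xi).$$
Under $P^0$ we have $\alpha\sim\pi$, and the $2d$ signs are uniform and independent of each other and of $\alpha$. Write $\mathbb E_0$ for expectation under $P^0$.

**Property (i).** On $Z$, the function $\log\pi(\alpha)$ depends on $d$ registers, so it agrees with an admissible function $H$. The hypothesis on $W$ gives, on $Z$,
$$\xi=\xi\,\langle W,\alpha_1\otimes\dots\otimes\alpha_d\rangle=\sum_{j_1,\dots,j_d}W_{j_1\cdots j_d}\prod_{r=1}^d\sigma_r\tau_r\alpha_{rj_r}.$$
The $r$-th factor of each product is a function of $\mathsf C_{rj_r}$. Hence $\xi$ also agrees with an admissible function, and Lemma 1 applies.

**Property (ii).** Let $S$ consist of the spins for the values $\mathsf B_1=1,\dots,\mathsf B_d=1$ and $\mathsf F=1$. These spins equal $\sigma_1,\dots,\sigma_d$ and $\tau_1\cdots\tau_d$. Thus $x_S=\xi$, and $\mathbb E_{P^\varepsilon}[\xi]=\varepsilon$.

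**Property (iii).** Let $U$ be a set of at most $d$ spins. Then
$$\mathbb E_{P^\varepsilon}[x_U]-\mathbb E_{P^{-\varepsilon}}[x_U]=2\varepsilon\,\mathbb E_0[\xi x_U].$$
Only the spins of $\mathsf B_r$ and of the registers $\mathsf C_{rj}$ depend on $\sigma_r$. Call these spins group $r$. If $U$ misses some group, averaging over the corresponding $\sigma_r$ gives zero.

The $d$ groups are disjoint. So in the remaining case $U$ consists of exactly one spin $i_r$ from each group, and
$$\mathbb E_0[\xi x_U\mid\alpha]=\prod_{r=1}^d\mathbb E_0[\sigma_r\tau_rx_{i_r}\mid\alpha].$$
If $i_r$ belongs to $\mathsf B_r$, the $r$-th factor is zero by averaging over $\tau_r$. Otherwise $x_{i_r}=f_r(\sigma_r,\tau_r\alpha_{rj_r})$ for some index $j_r$ and some $\pm1$-valued function $f_r$. Checking the three possible values of $\alpha_{rj_r}$ shows that the factor equals $\gamma_r\alpha_{rj_r}$, where
$$\gamma_r=\mathbb E_0[\sigma_r\tau_rf_r(\sigma_r,\tau_r)]\in[-1,1].$$
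Therefore $\mathbb E_0[\xi x_U]$ is either zero or $\gamma_1\cdots\gamma_d\,\bar X_{j_1\cdots j_d}$. In both cases its absolute value is at most $\|\bar X\|_\infty$. ∎

### A.4 Proof of Proposition 4

Let $R=n+\log(4/\delta)\ge1$ and $\eta=2^ne^{-R}\le\delta/4$. Let $\theta'$ and $\vartheta'$ be given by Condition T($M$).

We have $P_\theta\propto e^{-\Delta_\theta}$, with normalizing constant at least one, and similarly for $\theta'$. The set $\{\Delta_\theta\ge R\}=\{\Delta_{\theta'}\ge R\}$ therefore has probability at most $\eta$ under both models. Their conditional laws on its complement coincide. Hence $\mathrm{TV}(P_\theta,P_{\theta'})\le\eta$, and likewise $\mathrm{TV}(P_\vartheta,P_{\vartheta'})\le\eta$.

It follows that $\delta(P_{\theta'},P_{\vartheta'})\le\delta+4\eta\le2\delta$. By (1),
$$4\,\mathrm{TV}(P_{\theta'},P_{\vartheta'})^2\le 2MR\cdot2\delta.$$
The triangle inequality gives $\mathrm{TV}(P_\theta,P_\vartheta)\le\delta/2+\sqrt{MR\delta}$. This is at most $2\sqrt{MR\delta}$, because $\delta\le2$ and $MR\ge1$. ∎

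### A.5 Proof of Theorem 1

The upper bound uses a known property of weighted least squares [3, 8]. We include its short proof.

**Lemma 2.** *Let $A$ be a $k\times q$ matrix of rank $k$, let $\Gamma$ be a positive diagonal matrix, and let $b\in\mathbb R^k$. Then $u=\Gamma A^\top(A\Gamma A^\top)^{-1}b$ is a convex combination of the vectors $A_B^{-1}b$, extended by zero outside $B$. Here $B$ ranges over the sets of $k$ linearly independent columns.*

*Proof.* Put $\Sigma=A\Gamma A^\top$ and $w_B=\det(\Gamma_B)\det(A_B)^2/\det\Sigma$. By the Cauchy–Binet formula, these weights sum to one.

Fix a column $a_i$, and let $\tilde A$ be $A$ with $a_i$ replaced by $a_i+b$. The matrix determinant lemma gives
$$\det(\tilde A\Gamma A^\top)=\det(\Sigma+\Gamma_{ii}\,b\,a_i^\top)=(1+u_i)\det\Sigma.$$
The Cauchy–Binet formula and Cramer's rule give
$$\det(\tilde A\Gamma A^\top)=\sum_B\det(\tilde A_B)\det(\Gamma_B)\det(A_B)=\det\Sigma\,\sum_Bw_B\big(1+(A_B^{-1}b)_i\big).$$
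Comparing the two expressions proves the lemma. ∎

**Proof of (i).** Let $A$ have columns $a_x=(1,\chi(x))$ for $x\in\Omega$. Its $N+1$ rows are orthogonal. For $t\in[0,1]$, let $p_t$ be the model with moments $(1-t)\mu(P)+t\mu(Q)$. By Section 2, it exists and has the form $p_t(x)=\exp(\phi_t\cdot a_x)$ with $\phi_t$ smooth in $t$.

Put $\Gamma=\operatorname{diag}(p_t)$ and $b=(0,\mu(Q)-\mu(P))$. Differentiating in $t$ gives $\dot p_t=\Gamma A^\top\dot\phi_t$ and $A\dot p_t=b$. Hence $\dot p_t=\Gamma A^\top(A\Gamma A^\top)^{-1}b$.

Every nonsingular $A_B$ has entries $\pm1$, so $|\det A_B|\ge1$. By Cramer's rule and Hadamard's inequality, each entry of $A_B^{-1}b$ has absolute value at most $(N+1)^{(N+1)/2}\delta(P,Q)$. Lemma 2 now gives
$$\|\dot p_t\|_1\le(N+1)^{(N+3)/2}\,\delta(P,Q).$$
Integrating over $t$ proves (i).

**Proof of (ii).** Let $m$ be the largest odd integer with $16dm+10d+2^d+2\le n$, so that $m=(1+o(1))\,n/(16d)$. Apply Proposition 3 to the output of Proposition 2. This uses at most $n$ spins. Make the remaining spins independent and uniform, which creates no further difference between moments.

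Let $K=\kappa_m^{D^{d-1}}$, and choose $\varepsilon<\eta<\min(1,2\varepsilon)$. The distributions $P^{\pm\eta}$ give $x_S$ the means $\pm\eta$, and
$$\delta(P^\eta,P^{-\eta})\le2\eta/K<4\varepsilon/K.$$
By (4),
$$\log K=\big(\tfrac12+o(1)\big)\,m^d\log m=\big(\tfrac12(16d)^{-d}+o(1)\big)\,n^d\log n.$$
Thus $4/K\le n^{-cn^d}$ once $n$ exceeds a threshold that depends only on $c$ and $d$. Approximating $P^{\pm\eta}$ by order-$d$ models gives $P$ and $Q$. Finally, $\mathrm{TV}(P,Q)\ge\tfrac12(\mathbb E_P[x_S]-\mathbb E_Q[x_S])\ge\varepsilon$. ∎

### A.6 Proof of Theorem 2

By Proposition 4, it suffices to verify Condition T($M$) in each case. Each case starts from a decomposition
$$\Delta_\theta=\sum_{k=1}^qr_kg_k,\qquad r_k\ge0,\qquad g_k:\Omega\to\{0,1,2,\dots\}.\tag{7}$$
Call $\rho\in\mathbb R^q$ an *$R$-truncation* of $r$ if $\rho_k=r_k$ when $r_k<R$, and $\rho_k\ge R$ otherwise. For such $\rho$,
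$$\min\Big(\sum_k\rho_kg_k,\ R\Big)=\min(\Delta_\theta,R).$$
Indeed, if $g_k(x)>0$ for some $k$ with $r_k\ge R$, both sums are at least $R$ at $x$. Otherwise they are equal at $x$.

In particular, $\sum_k\rho_kg_k$ has minimum zero. If it is admissible, it therefore equals $\Delta_{\theta'}$, where $-\theta'$ is its vector of nonconstant coefficients. When every $g_k$ is admissible, with nonconstant coefficients of $\ell_1$-norm at most $M_0$, the choice $\rho_k=\min(r_k,R)$ verifies Condition T($qM_0$).

**(i) Ferromagnets.** We use the minimum cut representation of [14]. Write $h_i$ for the vertex parameters and $J_{ij}\ge0$ for the edge parameters. Add a source with spin fixed at $+1$ and a sink with spin fixed at $-1$. Give both arcs of each edge $ij$ capacity $2J_{ij}$. Give the arc from the source to $i$ capacity $2\max(h_i,0)$, and the arc from $i$ to the sink capacity $2\max(-h_i,0)$.

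Up to an additive constant, $-\theta\cdot\chi(x)$ is the total capacity of the arcs $(i,j)$ with $x_i=1$ and $x_j=-1$. Take a maximum flow, and let $r_{ij}\ge0$ be the residual capacities. The capacity of any cut equals the flow value plus its residual capacity. The flow value equals the minimum cut capacity [9]. Therefore
$$\Delta_\theta(x)=\sum_{(i,j)}r_{ij}\,\frac{(1+x_i)(1-x_j)}4.$$
This has the form (7) with admissible terms, $q\le2N$ and $M_0=1$.

**(ii) Treewidth two.** Let $G^+$ be $G$ together with a new vertex adjacent to all others, whose spin is fixed at $+1$. Then $\chi(x)$ lists the products of spins along the edges of $G^+$. This graph has treewidth at most three, so it has no $K_5$ minor.

For graphs with no $K_5$ minor, Barahona and Mahjoub [2] proved that the convex hull of the edge-product vectors is described by the inequalities
$$-1\le y_e\le1,\qquad\sum_{e\in C}s_ey_e\le|C|-2.$$
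Here $C$ ranges over cycles, and the signs $s_e\in\{-1,1\}$ satisfy $\prod_{e\in C}s_e=-1$.

By linear programming duality and Carathéodory's theorem, $\theta$ is a nonnegative combination of the normals of at most $N$ of these inequalities, all tight at a maximizer of $\theta\cdot\chi$. Thus $\Delta_\theta$ is the same combination of their slacks. Each slack is admissible, nonnegative and integer-valued on $\Omega$. This gives (7) with $q\le N$ and $M_0=n+1$.

**(iii) Bounded treewidth.** Take a rooted tree decomposition with at most $n$ bags, each of size at most $w+1$. Write $-\theta\cdot\chi$ as a sum of functions $\varphi_B$, each depending only on the spins in the bag $B$.

We apply the usual min-sum elimination [13], working from the leaves upward. At a non-root bag, minimize $\varphi_B$ over the spins that are not in the parent bag. Subtract this minimum from $\varphi_B$ and add it to the parent's function. At the root, subtract the overall minimum. The resulting functions are nonnegative. Choosing spins from the root downward makes all of them vanish at once, so their sum is $\Delta_\theta$.

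Put $h=2^{w+1}$. We have obtained (7) with $q\le hn$, where each $g_k$ is the indicator of one configuration of one bag. These indicators need not be admissible, so the truncation must be chosen to preserve admissibility.

Let $C$ be the matrix whose $k$-th column lists $h$ times the coefficients of $g_k$ on the monomials $x_U$ with $U\notin\mathcal S\cup\{\emptyset\}$. Its entries are integers, and its columns have $\ell_1$-norm at most $h$. The function $\sum_k\rho_kg_k$ is admissible exactly when $C\rho=0$. In particular, $Cr=0$.

Let $\bar r_k=\min(r_k,R)$, and consider the system
$$C\zeta=-C\bar r,\qquad\zeta\ge0,\qquad\zeta_k=0\text{ whenever }r_k<R.$$
It is solved by $r-\bar r$, so it has a basic feasible solution $\zeta$. The nonzero entries of $\zeta$ solve a nonsingular square integer subsystem of order at most $q$. Since $\|C\bar r\|_1\le hqR$, Cramer's rule and Hadamard's inequality give $\zeta_k\le qh^qR$.

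The vector $\rho=\bar r+\zeta$ is an $R$-truncation with $C\rho=0$. The coefficients of each $g_k$ have $\ell_1$-norm one, so
$$\|\theta'\|_1\le\|\rho\|_1\le2q^2h^qR\le C_w^{\,n}R$$
for a constant $C_w$. ∎
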